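\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ex}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\Ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\inrad}{inrad}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Multiple hot-spots]{Multiple Hot-Spots and Collapse of the Spectral Gap for
Non-Local Schr\"odinger Operators on Convex Sets}
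\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In a convex domain the ground state of the Dirichlet Laplacian has a single maximizer, the
principal eigenvalue obeys a Brunn-Minkowski inequality, and the spectral gap is at least of
the order of the inverse squared diameter. We show that all three properties fail for Bernstein
functions of the Laplacian. In dimension five and higher, adding Gaussian jumps of any positive
intensity to Brownian motion produces convex domains with any prescribed number of separated
global maximizers and an exponentially small gap. For large intensities we obtain similar results
from dimension four on, also for perturbations of every fractional Laplacian, and two global
maximizers in dimension three. We further prove that from dimension four on, the ground state of
the relativistic Schr\"odinger operator with a convex potential well can have arbitrarily many
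local maxima.
\end{abstract}

\maketitle

\section{Introduction}

Extending an estimate of Rachh and Steinerberger \cite{RS}, Biswas and L\H{o}rinczi \cite{BL}
proved that
\begin{equation}\label{BLbound}
\Psi\big(\dist(x^*,\partial\cD)^{-2}\big)\le C\lambda
\end{equation}
whenever $\Psi$ is a Bernstein function, $\cD\subset\RR^d$ is bounded and convex, and $x^*$
maximizes the modulus of a Dirichlet eigenfunction of $\Psi(-\Delta)$ at eigenvalue $\lambda$.
The constant is absolute. They proposed this as the first step in a study of the bulk behaviour
of non-local eigenfunctions, one of whose main objects is the hot-spot, i.e., the maximizer of
the ground state.

The bound \eqref{BLbound} keeps maximizers away from the boundary, but it leaves open a more basic
question: does convexity single out one hot-spot at all? In this paper we answer this in the
negative, for both eigenvalue problems considered in \cite{BL}. These are the Dirichlet problem
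\begin{equation}\label{dir}
\Psi(-\Delta)\varphi=\lambda\varphi\ \text{ in }\cD,\qquad \varphi=0\ \text{ in }\cD^c,
\end{equation}
with eigenvalues $\lambda_1(\cD)<\lambda_2(\cD)\le\dots$, and the potential well problem
\begin{equation}\label{well}
\big(\Psi(-\Delta)-v\Ind_\cK\big)\varphi=\lambda\varphi\ \text{ in }L^2(\RR^d),\qquad v>0,
\end{equation}
where $\cD$ and $\cK$ are bounded convex sets.

For $\Psi(u)=u$ the picture of \eqref{dir} rests on three classical facts.
\begin{enumerate}
\item[(i)] \emph{Hot-spot:} The ground state is log-concave by the theorem of Brascamp and
Lieb \cite{BrL}. Being analytic, it has exactly one maximizer.
\item[(ii)] \emph{Brunn-Minkowski inequality:} The principal eigenvalue is convex under Minkowski
addition \cite{BrL}. In particular,
\begin{equation}\label{BM}
\lambda_1\big(\tfrac12\cK_0+\tfrac12\cK_1\big)\le\max\{\lambda_1(\cK_0),\lambda_1(\cK_1)\}.
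\end{equation}
\item[(iii)] \emph{Fundamental gap:} Andrews and Clutterbuck \cite{AC} proved that
$\lambda_2-\lambda_1\ge3\pi^2(\diam\cD)^{-2}$. Thus Brownian motion conditioned to stay in a
convex set has no metastable states.
\end{enumerate}

The search for non-local counterparts goes back at least to Ba\~nuelos, Kulczycki and
M\'endez-Hern\'andez \cite{BKM}. For the fractional Laplacian, gap estimates were obtained in
\cite{DK,Kw} and, for thin planar sets, in sharp asymptotic form in \cite{Ch}. Its torsion function
is power concave in every convex domain \cite{LSZ}. The work closest to ours is that of De Nitti,
Fern\'andez-Real, Grube and Prasad \cite{DFGP}. They show that for complete Bernstein functions
ground states are superharmonic, and log-concave in balls, while the fractional ground state of a
thin ellipsoid is not log-concave. The latter is a consequence of the slow decay of the ground state
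away from its peak, and it conflicts neither with the uniqueness of the hot-spot, nor with (ii) or
(iii). Relativistic operators with potential wells were studied in \cite{AL1,AL2}, where monotonicity
of the ground state is obtained for spherical wells. Convex domains with a collapsing gap are known
in negative curvature \cite{Bo,KN} and under an attractive Robin condition \cite{Ki}. We are not
aware of such examples for a subordinate Brownian motion in Euclidean space.

Our main results are as follows. For the first three the reader may keep in mind the function
$\Psi(u)=u^{\alpha/2}+c(1-e^{-u})$, which describes an isotropic stable process, or Brownian motion
if $\alpha=2$, with additional Gaussian jumps at rate $c$.
\begin{enumerate}
\item If $\alpha=2$ and $d\ge5$, then for \emph{every} $c>0$ and every $n$ there are convex domains
in which the ground state has $n$ separated global maximizers, and $\lambda_n-\lambda_1$ is
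exponentially small in the diameter, the inradius staying of order one. For large $c$ this happens
for all $d\ge4$ and all $\alpha\in(0,2]$, with a gap $O((\diam\cD)^{2-d-\alpha})$ if $\alpha<2$
(Theorem \ref{T1}).
\item For the same operators even the weak form \eqref{BM} of the Brunn-Minkowski inequality is
false. For large $c$ it fails for two boxes in $\RR^3$ (Corollary \ref{CBM}).
\item For $\alpha=2$ and large $c$ there is a convex polyhedron in $\RR^3$ with two hot-spots
(Theorem \ref{T2}).
\item For $d\ge4$ the ground state of $\sqrt{-\Delta+m^2}-m-v\Ind_\cK$ with convex $\cK$ can have
arbitrarily many local maxima (Theorem \ref{T3}).
\end{enumerate}
All these operators satisfy the assumptions made in the main theorems of \cite{BL}, and their jump
kernels are radially decreasing. Our results do not decide the case of the unperturbed fractional
Laplacian, nor that of planar domains; see Remark \ref{open}.

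In Section 2 we introduce the operators and collect some basic facts. Section 3 treats the Dirichlet
problem, and Section 4 treats potential wells.

\section{Bernstein functions of the Laplacian and ground states}

We refer to \cite{SSV} and \cite[Sects.~2, 3.1]{BL} for the background. Fix a probability measure
$\mu$ with compact support in $(0,\infty)$, and for $\alpha\in(0,2]$ and $c>0$ consider the
Bernstein function
\begin{equation}\label{Psi}
\Psi(u)=u^{\alpha/2}+c\,\Phi(u),\qquad \Phi(u)=\int(1-e^{-su})\,\mu(ds).
\end{equation}
Note that $\Psi(u)\asymp u^{\alpha/2}$ on $(0,\infty)$. In $\RR^k$ we have
$$
\Psi(-\Delta)f=(-\Delta)^{\alpha/2}f+cf-cJ*f,\qquad
J(x)=\int(4\pi s)^{-k/2}e^{-|x|^2/4s}\,\mu(ds).
$$
The kernel $J$ is smooth, positive and radially decreasing, and has Gaussian decay. The dimension
will always be clear from the context.

Let $(X_t)_{t\ge0}$ be the corresponding subordinate Brownian motion. Its projection on a coordinate
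subspace is a subordinate Brownian motion with the same $\Psi$. The process is the independent sum of
an isotropic $\alpha$-stable process and a compound Poisson process having all exponential moments.
Hence its density satisfies
\begin{equation}\label{dens}
p_t(x)\le Ct^{-k/\alpha},\qquad p_t(x)\le C_t|x|^{-k-\alpha}.
\end{equation}
For $\alpha=2$, Doob's inequality gives moreover
\begin{equation}\label{exptail}
\Prob^0\Big(\sup_{s\le t}|X^1_s|\ge R\Big)\le 2e^{Ct-R}.
\end{equation}

By a convex domain we mean a non-empty, bounded, open convex set $\cD$. The form domain of
\eqref{dir} consists of the functions in $H^{\alpha/2}$ vanishing almost everywhere outside $\cD$.
The eigenvalue $\lambda_1(\cD)$ is simple, and its eigenfunction $\varphi_\cD$ is bounded and
positive in $\cD$. Unless stated otherwise, we normalize it by $\sup\varphi_\cD=1$. With the first
exit time $\tau_\cD$ we have
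\begin{equation}\label{FK}
\varphi_\cD(x)=e^{\lambda_1(\cD)t}\,\ex^x\big[\varphi_\cD(X_t)\Ind_{\{\tau_\cD>t\}}\big].
\end{equation}

\begin{lemma}\label{basic}
Let $\Psi$ be given by \eqref{Psi}, and let $\cD,\cD'$ be convex domains.
\begin{enumerate}
\item[(i)] $\sup_x\Prob^x(\tau_\cD>t)\le C_\cD\, e^{-\lambda_1(\cD)t}$ for all $t>0$.
\item[(ii)] $\lambda_1(\cD\times\cD')\le\lambda_1(\cD)+\lambda_1(\cD')$.
\item[(iii)] For positive diagonal matrices $A$, the eigenvalue $\lambda_1(A\cD)$ is a smooth function
of the diagonal entries, with strictly negative partial derivatives.
\item[(iv)] For each $M$, the functions $\varphi_\cD$ with $\lambda_1(\cD)\le M$ have a common modulus
of continuity on the whole space. Both $\lambda_1(\cD)$ and $\varphi_\cD$, the latter in the supremum
norm, depend continuously on $\cD$ in the Hausdorff metric.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) holds since the killed semigroup at time one maps $L^2$ to $L^\infty$. Part (ii) follows by
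using product test functions and the subadditivity of $\Psi$. For (iii), pull the form back to $\cD$.
It becomes $\int\Psi(|A^{-1}\xi|^2)|\widehat f(\xi)|^2d\xi$, an analytic family with a fixed domain.
The simple eigenvalue is therefore analytic \cite[Ch.~VII]{Ka}, and the signs follow from the first
order perturbation formula and $\Psi'>0$.

For (iv) let $\delta=\dist(x,\cD^c)$. As in \cite{BL}, a supporting half-space and \eqref{FK} give
$\varphi_\cD(x)\le e^M\Prob^0(\sup_{t\le1}X_t^1\le\delta)$. This tends to zero with $\delta$, since by
symmetry and Blumenthal's zero-one law $X^1$ enters $(0,\infty)$ immediately. Also,
$$
|\varphi_\cD(x)-p_t*\varphi_\cD(x)|\le e^{Mt}-1+\Prob^0\Big(\sup_{s\le t}|X_s|\ge\delta\Big),
$$
and for fixed $t$ the functions $p_t*\varphi_\cD$ are uniformly equicontinuous. The two bounds yield
the common modulus. Next, $\Psi(\sigma^2u)\le\sigma^2\Psi(u)$ for $\sigma\ge1$, so that
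$\sigma^{-2}\lambda_1(\cD)\le\lambda_1(\sigma\cD)\le\lambda_1(\cD)$. With domain monotonicity this
gives the continuity of $\lambda_1$. Finally, if $\cD_j\to\cD$, every uniform limit point of
$\varphi_{\cD_j}$ vanishes outside $\cD$ and, by Fatou's lemma, has Rayleigh quotient at most
$\lambda_1(\cD)$. Thus it equals $\varphi_\cD$.
\end{proof}

We will also use the Perron-Frobenius theorem for operators $f\mapsto k*(wf)$ on the continuous
functions on the closure of a convex domain. Here $k$ is positive, even and locally integrable, and
$w$ is bounded and positive almost everywhere in the domain. Such an operator is compact, and
symmetric in $L^2(w\,dx)$. Its spectral radius is a simple eigenvalue, equals the maximum of the
Rayleigh quotient, increases strictly with $w$, and is the only eigenvalue with a non-negative
eigenfunction.

\section{Hot-spots of the Dirichlet problem}

\subsection{Main results}

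\begin{theorem}\label{T1}
Let $\Psi$ be given by \eqref{Psi}, and assume one of the following:
\begin{enumerate}
\item[(a)] $d\ge4$, $\alpha\in(0,2]$ and $c\ge c_0$, with a suitable $c_0=c_0(d,\alpha,\mu)$;
\item[(b)] $d\ge5$, $\alpha=2$ and $c>0$.
\end{enumerate}
Then for every $n\ge2$ there is a constant $C$ such that for all large $L$ there exists a convex
domain $\cD\subset(0,L)\times\RR^{d-1}$, with $C^{-1}\le\inrad\cD\le C$ and $L\le\diam\cD\le2L$,
having these properties.
\begin{enumerate}
\item[(i)] The ground state $\varphi_\cD$ attains its global maximum $1$ in each of the $n$ slabs
$(j-1)L/n<x_1<jL/n$, while $\varphi_\cD\le CL^{(1-d-\alpha)/2}$ on the hyperplanes separating them.
\item[(ii)] We have
$$
\lambda_n(\cD)-\lambda_1(\cD)\le
\begin{cases}
CL^{2-d-\alpha}&\text{if }\alpha<2,\\
Ce^{-L/C}&\text{if }\alpha=2.
\end{cases}
$$
\end{enumerate}
\end{theorem}

In dimension three a different construction gives two hot-spots.

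\begin{theorem}\label{T2}
Let $\Psi$ be given by \eqref{Psi} with $\alpha=2$. For every sufficiently large $c$ there exist a
convex polyhedron $\cD\subset\RR^3$ and a plane such that $\varphi_\cD$ attains its global maximum on
both sides of the plane, but not on it.
\end{theorem}

In a long domain the principal eigenvalue of the cross-section acts as a potential along the axis, an
idea familiar from the work of Grieser and Jerison \cite{GJ}. For the Laplacian this potential is
convex by the Brunn-Minkowski inequality. The key step towards Theorem \ref{T1} is to show that for
\eqref{Psi} it can have many wells.

\subsection{Eigenvalues of the cross-sections}

\begin{lemma}\label{key}
Assume {\rm(a)} or {\rm(b)}. There is $F\in C^2([0,1])$ with $F''>0$ such that the following holds. For
all $P,\eps>0$ there exist $a\in\RR$, $b>0$ and convex domains $\cK(p,q)\subset\RR^{d-1}$, $|p|\le P$,
$0\le q\le1$, continuous in $(p,q)$ and increasing in $p$, such that $\{(p,q,y):y\in\cK(p,q)\}$ is
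convex and
\begin{equation}\label{keyeq}
\big|\lambda_1(\cK(p,q))-a+b\,(p+F(q))\big|\le\eps b .
\end{equation}
\end{lemma}

We write $N=d-2$. In case (a) the jumps lower the eigenvalue of a flat box in proportion to its volume,
which is a convex function of its width.

\begin{proof}[Proof of Lemma \ref{key} in case {\rm(a)}]
Here $N\ge2$. For small $\delta>0$ and large $M$ put
$$
\Psi_M(u)=u^{\alpha/2}+\kappa\,\Phi(M^4u),\qquad \kappa=\delta M^{N+2}/J(0),
$$
where $J$ is the kernel in $\RR^{N+1}$. Then $\Psi_M(u)=M^{-2\alpha}\Psi(M^4u)$ with
$c=\kappa M^{2\alpha}$. So the two operators differ only by a dilation and a constant factor, and for
fixed $\delta$ every large $c$ arises from a large $M$. It is thus enough to consider $\Psi_M$, whose
bounded jump kernel is $\delta M^{-N}J(M^{-2}x)/J(0)$.

Let $\ell(p,q)$ be the principal eigenvalue of $\Psi_M(-\Delta)-\kappa$ in the box
$(0,1+\delta p)\times(0,Mq)^N$, whose points we denote by $(z,y)$. Let $\mathcal E$ be the form of
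$(-d^2/dz^2)^{\alpha/2}$. We claim that, as $M\to\infty$,
$$
\ell(p,q)\to\ell_0(p,q):=\min\Big\{\mathcal E(f)-\delta q^N\Big(\int f\Big)^2:\ \norm f_2=1,\
f=0\text{ outside }(0,1+\delta p)\Big\}.
$$
Indeed, $\ell\ge\ell_0$ follows from $|\xi|^\alpha\ge|\xi_1|^\alpha$, $J\le J(0)$ and
$(\iint g)^2\le(Mq)^N\int(\int g\,dz)^2dy$. For the converse use the test function
$f(z)\zeta(y/Mq)$, with $\zeta\in C_{\rm c}^\infty((0,1)^N)$ close to $1$ in $L^2$, the subadditivity of
$u^{\alpha/2}$, and the fact that $J(M^{-2}x)\to J(0)$ uniformly for $|x|\le CM$. By monotonicity in
$p$ and $q$ the convergence is locally uniform.

Let $\nu$ and $\chi$ be the principal eigenvalue and the $L^2$-normalized ground state of $\mathcal E$
in $(0,1)$, and let $A=(\int\chi)^2$. Scaling and first order perturbation theory give
$$
\ell_0(p,q)=\nu-\delta\,(\alpha\nu p+Aq^N)+O(\delta^2),
$$
locally uniformly. Fix $\delta$ small, and then take any sufficiently large $M$. By
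Lemma \ref{basic}(iii), the level set $\{\ell=\nu\}$ is, over $1\le q\le2$, the graph $p=f(q)$ of a
smooth function. This function is so close to the strictly concave function $-Aq^N/(\alpha\nu)$ that it
is not convex. Hence $f''(q_0)<0$ for some $q_0\in(1,2)$. Put $F(q)=-\frac12f''(q_0)q^2$. By Taylor's
formula,
$$
\ell\big(f(q_0)+tf'(q_0)q+t^2p,\ q_0+tq\big)=\nu+t^2\,\partial_p\ell(f(q_0),q_0)\,(p+F(q))+O(t^3)
$$
uniformly in $|p|\le P$, $0\le q\le1$, where $\partial_p\ell<0$. The sides of the corresponding boxes
are affine in $(p,q)$, so for small $t>0$ these boxes have all the required properties.
\end{proof}

For small $c$ this first order effect is not available. We use instead a second order effect of the
jumps, in a region which diffusion alone reaches with exponentially small probability. The observation
that jumps dominate the tail of the ground state in a thin domain is also behind the example in
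\cite{DFGP}.

\begin{proof}[Proof of Lemma \ref{key} in case {\rm(b)}]
Now $N\ge3$. For $0<s<1$ let $w_s$ solve $-w''-\pi^2w=1$ in $(0,1-s)$ with zero boundary values. An
explicit computation gives
$$
\Theta(s):=\int_0^{1-s}w_s=\frac2{\pi^3}\cot\frac{\pi s}2-\frac{1-s}{\pi^2}.
$$
For $r\in(0,1/4)$ define
$$
G(\rho)=\int_{r<|y|<\rho}J(y,0)^2\,\Theta(|y|)\,dy,\qquad r\le\rho\le4r,
$$
where $y\in\RR^N$. Then $G'(\rho)$ is $\rho^{N-2}$ times a function which is independent of $r$, and
smooth and positive up to $\rho=0$. Since $N\ge3$, we can fix $r$ so small that $G''>0$. Consider
$$
\cK_\rho=\{(y,z)\in\RR^N\times\RR:\ |y|<\rho,\ 0<z<h(1-|y|)\}.
$$
Let $\varphi_\rho$ be its $L^2$-normalized ground state and $e_\rho=\lambda_1(\cK_\rho)-c$, so that
$-\Delta\varphi_\rho-e_\rho\varphi_\rho=cJ*\varphi_\rho$ in $\cK_\rho$. We will show that
\begin{equation}\label{second}
e_r-e_\rho=b\,(G(\rho)+o(1)),\qquad b:=c^2h^3\norm{\varphi_r}_1^2 .
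\end{equation}
Here and below, limits refer to $h\to0$ and are uniform in $\rho\in[r,4r]$. Convolution by $J$ has norm
$O(h)$ on $L^2(\cK_\rho)$. Hence $h^2e_\rho\to\pi^2$, and the gap estimate for the Laplacian \cite{AC}
implies
\begin{equation}\label{gapK}
\lambda_2(\cK_\rho)-\lambda_1(\cK_\rho)\ge C^{-1}.
\end{equation}

\emph{Step 1: The tail of the ground state.}
The function $v=\varphi_\rho/(ch^2\norm{\varphi_\rho}_1)$ solves
$$
\cL v=S,\qquad\text{where}\quad \cL=-h^2(\Delta+e_\rho),\quad
S=J*\varphi_\rho/\norm{\varphi_\rho}_1\le J(0).
$$
From \eqref{FK} at $t=h^2$ and \eqref{dens} we get $v\le Ch^{-N-3}$. Fix a small $s>0$ and let
$2s\le|y^0|<\rho$. Choose $\omega,k>0$ with $\pi^2+k^2<\omega^2<\pi^2/(1-s)^2$, and in
$U=\cK_\rho\cap\{|y-y^0|<s\}$ put
$$
\bar v=\cos\Big(\omega\Big(\frac zh-\frac{1-s}2\Big)\Big)
\Big(C_1+\sum_{i=1}^N\cosh\frac{k(y_i-y_i^0)}h\Big).
$$
Since $0<z<h(1-s)$ in $U$, the cosine is bounded below by a positive constant. For $C_1$ large and $h$
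small we have $\cL\bar v\ge J(0)$. Also $\bar v\ge v$ on $\partial U$, because $\bar v$ is exponentially
large where $|y-y^0|=s$. As $\bar v$ is a positive strict supersolution, the maximum principle applies,
and
\begin{equation}\label{vbound}
v\le C_s\quad\text{for }|y|\ge2s .
\end{equation}
Thus the region $|y|\ge2s$ carries a fraction $O(h^3)$ of $\norm{\varphi_\rho}_1$. Since $s$ is
arbitrary, $S=J(y,0)+o(1)$ uniformly in $\cK_\rho$.

Let $g\in C_{\rm c}^\infty(\{r<|y|<\rho\})$. The function $\psi=g(y)w_{|y|}(z/h)$ vanishes on
$\partial\cK_\rho$, and $\cL\psi=g+o(1)$ on its support. Green's formula and \eqref{vbound} give
$$
h^{-1}\int_{\cK_\rho}vg=\int J(y,0)g(y)\Theta(|y|)\,dy+o(1).
$$
By \eqref{vbound} again, we may let $g$ approximate $J(y,0)\Ind_{\{r<|y|<\rho\}}$ in $L^1$, and obtain
\begin{equation}\label{vint}
h^{-1}\int_{\cK_\rho\setminus\cK_r}v\,J(y,0)\,dy\,dz=G(\rho)+o(1).
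\end{equation}

\emph{Step 2: Proof of \eqref{second}.}
By convexity the ground states are in $H^2$ of their domains. Let
$\vartheta=\langle\varphi_r,\varphi_\rho\rangle$, and let $\Sigma$ be the lateral face $|y|=r$ of
$\cK_r$. Green's formula yields
$$
(e_r-e_\rho)\vartheta=c\int_{\cK_\rho\setminus\cK_r}\varphi_\rho\,(J*\varphi_r)
+\int_\Sigma\varphi_\rho\,|\partial_\nu\varphi_r| .
$$
Take a cut-off $0\le\zeta(y)\le1$, equal to $1$ near $|y|=r$, supported in $||y|-r|<h$, and with
$|\Delta\zeta|\le Ch^{-2}$. Its support meets $\cK_r$ in a set of volume $O(h^2)$, so by \eqref{vbound}
$$
\int_\Sigma|\partial_\nu\varphi_r|\le\int_{\cK_r}(\varphi_r\Delta\zeta-\zeta\Delta\varphi_r)
\le Ch^2\norm{\varphi_r}_1 .
$$
Since $\varphi_\rho\le Ch^2\norm{\varphi_\rho}_1$ on $\Sigma$, the boundary term is
$O(h^4)\norm{\varphi_r}_1\norm{\varphi_\rho}_1$. Hence Step 1 gives
\begin{equation}\label{almost}
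(e_r-e_\rho)\vartheta=c^2h^3\norm{\varphi_r}_1\norm{\varphi_\rho}_1\,(G(\rho)+o(1)).
\end{equation}
Expanding $\varphi_r$ in the eigenfunctions of $\cK_\rho$ and using \eqref{gapK}, we find
$1-\vartheta^2\le C(e_r-e_\rho)$. Therefore
$$
\vartheta(1-\vartheta^2)\le Ch^3\norm{\varphi_r}_1\norm{\varphi_\rho}_1=O(h^4).
$$
As $\vartheta$ is continuous in $\rho$ and equals $1$ at $\rho=r$, it follows that $\vartheta\to1$, and
then
$$
\norm{\varphi_r-\varphi_\rho}_1^2\le Ch(1-\vartheta)\le Ch^4\norm{\varphi_r}_1\norm{\varphi_\rho}_1 .
$$
So $\norm{\varphi_\rho}_1/\norm{\varphi_r}_1\to1$, and \eqref{almost} becomes \eqref{second}.

\emph{Step 3: The family.}
Put $\sigma=1+bp/(2e_r)$, so that $\sigma-1=O(h^2b)$, and
$$
\cK(p,q)=\{(y,z):\ |y|<r(2+q),\ 0<z<h(\sigma-|y|)\}=\sigma\cK_\rho,\qquad \rho=r(2+q)/\sigma .
$$
This family has the required geometric properties. Pulling the form back to $\cK_\rho$ multiplies the
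Dirichlet integral by $\sigma^{-2}$, and changes the convolution operator by $O(|\sigma-1|)$ in norm.
Thus, by \eqref{second},
$$
\lambda_1(\cK(p,q))=c+\sigma^{-2}e_\rho+o(b)=c+e_r-b\,\big(p+G(r(2+q))\big)+o(b).
$$
For small $h$ this is \eqref{keyeq} with $F(q)=G(r(2+q))$.
\end{proof}

\begin{corollary}[\textbf{Brunn-Minkowski inequality}]\label{CBM}
Assume {\rm(a)} or {\rm(b)}. There exist convex domains $\cK_0,\cK_1\subset\RR^{d-1}$, which are boxes
in case {\rm(a)}, such that
$$
\lambda_1\big(\tfrac12\cK_0+\tfrac12\cK_1\big)>\max\{\lambda_1(\cK_0),\lambda_1(\cK_1)\}.
$$
\end{corollary}

\begin{proof}
Let $\bar p=-\frac12(F(0)+F(1))$. Apply Lemma \ref{key} with $P>\norm F_\infty$ and
$3\eps=-\bar p-F(\frac12)>0$, and put $\cK_i=\cK(-F(i),i)$. Then $\lambda_1(\cK_i)\le a+\eps b$. The
Minkowski average is contained in $\cK(\bar p,\frac12)$, whose eigenvalue is at least $a+2\eps b$.
\end{proof}

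\subsection{Balancing the wells}
Our wells are not congruent, so their depths have to be tuned. For two wells this can be done by the
intermediate value theorem, compare \cite{KN}. For $n$ wells we use the lemma of Knaster, Kuratowski and
Mazurkiewicz \cite{KKM}: if $E_1,\dots,E_n$ are closed subsets of the simplex
$\mathbb S=\{\theta\in[0,1]^n:\sum\theta_j=1\}$, and every $\theta\in\mathbb S$ lies in some $E_j$ with
$\theta_j>0$, then the $E_j$ have a common point.

\begin{proof}[Proof of Theorem \ref{T1}]
\emph{Step 1: The domains.}
Let $\chi\in C_{\rm c}^\infty((0,1))$ satisfy $0\le\chi\le1=\chi(\frac12)$. For $\theta\in\mathbb S$ put
$$
W_\theta(q)=\sum_{j=1}^n\theta_j\,\chi(nq-j+1),\qquad p_\theta=-F+\delta W_\theta .
$$
Since $F''>0$, we can fix $\delta\in(0,1)$ such that every $p_\theta$ is concave. Apply Lemma \ref{key}
with $P=\norm F_\infty+1$ and $\eps=\delta/(8n)$, and write $\eta=\eps b$ and
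$\cK_\theta(q)=\cK(p_\theta(q),q)$. The sets
$$
\cD_\theta=\{(Lq,y):\ 0<q<1,\ y\in\cK_\theta(q)\}
$$
are convex domains, depend continuously on $\theta$, and for large $L$ satisfy the stated bounds on the
inradius and diameter. All estimates below are uniform in $\theta$.

By \eqref{keyeq}, $\lambda_1(\cK_\theta(q))\ge a-\eta$ whenever $W_\theta(q)=0$. On the other hand,
$\max_j\theta_j\ge1/n$, so some section has eigenvalue at most $a-7\eta$. By continuity and compactness
there exist $\rho>0$ and a finite list of pairs of convex domains with the following property. For every
$(\theta,q)$ there is a pair $\cK^\pm$ in the list such that
$$
\cK^-\subset\cK_\theta(q')\subset\cK^+\ \text{ for }|q'-q|\le\rho,\qquad
|\lambda_1(\cK^\pm)-\lambda_1(\cK_\theta(q))|\le\eta .
$$
In particular, Lemma \ref{basic}(ii) gives $\lambda:=\lambda_1(\cD_\theta)\le a-5\eta$ for large $L$.

Let $x=(Lq,y)$ with $W_\theta(q)=0$, so that $\lambda_1(\cK^+)\ge a-2\eta$. A path which starts at $x$
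and stays in $\cD_\theta$ either moves by $\rho L$ along the axis, or its projection on $\RR^{d-1}$ stays
in $\cK^+$. Hence by Lemma \ref{basic}(i)
\begin{equation}\label{surv}
e^{\lambda t}\,\Prob^x(\tau_{\cD_\theta}>t)\le Ce^{-\eta t}
+e^{at}\,\Prob^0\Big(\sup_{s\le t}|X_s^1|\ge\rho L\Big).
\end{equation}
Fix $t_0$ with $Ce^{-\eta t_0}\le\frac14$. For $t=t_0$ and large $L$ the right hand side is at most
$\frac12$, and so $\varphi_{\cD_\theta}(x)\le\frac12$ by \eqref{FK}.

\emph{Step 2: Proof of {\rm(i)}.}
Let $E_j$ be the set of $\theta$ for which $\varphi_{\cD_\theta}$ takes the value $1$ in the closed
$j$th slab. It is closed by Lemma \ref{basic}(iv). Every $\theta$ belongs to some $E_j$, and then
$\theta_j>0$, since otherwise $W_\theta$ vanishes on that slab. Thus there is $\theta\in\bigcap_jE_j$. We
set $\cD=\cD_\theta$ and $\varphi=\varphi_\cD$.

Decreasing $\rho$, we may assume that $W_\theta=0$ within distance $2\rho$ of $\frac1n\mathbb Z$. Let
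$m(s)$ be the supremum of $\varphi$ over $\dist(x_1,\frac Ln\mathbb Z)\le s$. We split \eqref{FK} at
$t=t_0$ according to whether $|X^1_{t_0}-x_1|\le\sqrt L$. Since the sections have bounded volume,
\eqref{surv} and \eqref{dens} give
$$
m(s)\le\tfrac12\,m(s+\sqrt L)+CL^{(1-d-\alpha)/2},\qquad s\le2\rho L .
$$
Iterating $\lfloor\rho\sqrt L\rfloor$ times, we get $m(\rho L)\le CL^{(1-d-\alpha)/2}$, which proves (i).
If $\alpha=2$, then \eqref{surv} and \eqref{exptail}, with $t$ a small multiple of $L$, give
$m(\rho L)\le Ce^{-L/C}$.

\emph{Step 3: Proof of {\rm(ii)}.}
Let $T$ be $e^\lambda$ times the killed semigroup at time one. It has a symmetric kernel
$T(x,x')\le e^ap_1(x-x')$, and $T\varphi=\varphi$. If $g$ equals a constant $g_j$ on the $j$th slab, then
$$
\langle g\varphi,(1-T)g\varphi\rangle
=\frac12\iint T(x,x')\varphi(x)\varphi(x')\,(g(x)-g(x'))^2\,dx\,dx' .
$$
Two points in different slabs either satisfy $|x_1-x_1'|>\rho L$, or are both within $\rho L$ of a
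separating hyperplane. So the right hand side is at most $C\eps_L\max_jg_j^2$, where
$$
\eps_L=L\,m(\rho L)^2+L\sup_x\int_{\cD\cap\{|x_1'-x_1|>\rho L\}}p_1(x-x')\,dx' .
$$
We have $\eps_L\le CL^{2-d-\alpha}$, and $\eps_L\le Ce^{-L/C}$ if $\alpha=2$. By (i) and the common
modulus of continuity in Lemma \ref{basic}(iv), $\norm{g\varphi}_2^2\ge C^{-1}\max_jg_j^2$. The functions
$g\varphi$ form an $n$-dimensional space, so the min-max principle yields
$1-e^{-(\lambda_n(\cD)-\lambda)}\le C\eps_L$.
\end{proof}

\begin{remark}[Metastability]
The process conditioned never to leave $\cD$ has stationary density proportional to $\varphi_\cD^2$ and
relaxation time $(\lambda_2-\lambda_1)^{-1}$. In case (b), arbitrarily rare jumps thus allow this density
to have $n$ modes of equal height, and raise the worst relaxation time of a convex domain from
$O(L^2)$ to at least $C^{-1}e^{L/C}$.
\end{remark}

\subsection{Dimension three}
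Here we use a thin wedge, in which one hot-spot sits at the tip and the other far from it.

\begin{proof}[Proof of Theorem \ref{T2}]
\emph{Step 1: A problem on an interval.}
Let $k(x)=J(x,0,0)$. For $0<\eps\le1$ and $L\ge2$ let $\gamma>0$ and $S>0$ be the Perron-Frobenius
solution of
\begin{equation}\label{oned}
S(x)=\gamma\int_0^Lk(x-x')\,w_\eps(x')S(x')\,dx',\qquad w_\eps(x)=\frac x{x+\eps},\qquad S(0)=1,
\end{equation}
and put $\phi(x)=S(x)/(x+\eps)$. Both $\gamma$ and $S$ are continuous in $L$, and
$\gamma\ge1/\norm k_1$. Consider the measure $\mathfrak m=\gamma w_\eps S\Ind_{(0,L)}dx$. From $S(0)=1$
we get $\mathfrak m([0,2])\le C$. For integers $1\le j\le L-1$, since $w_\eps\ge\frac12$ on $[1,L]$,
$$
\mathfrak m([j+1,j+2])\le C\min_{[j,j+1]}S\le C'\,\mathfrak m([j,j+1]).
$$
By the Gaussian decay of $k$ it follows that $S\le C_0$ on $[0,2]$, with $C_0\ge1$ independent of $\eps$
and $L$. Fix $\eps=1/(2C_0)$. Then
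\begin{equation}\label{valley}
\phi\le\tfrac12\phi(0)\ \text{ on }[1,2],\qquad \phi\le C_0/\eps\ \text{ on }[0,2],
\qquad\text{for every }L\ge2 .
\end{equation}

Next let $L\to\infty$. A slowly varying test function supported in $(L/2,L)$ gives
$\gamma^{-1}\ge w_\eps(L/2)\norm k_1(1-CL^{-2})$. For large $L$ this implies
$\gamma\norm k_1\le2$, and $\gamma\norm k_1w_\eps\le1-\eps/L$ on $(0,L/4)$. Let $(Z_i)$ be the random walk
with step density $k/\norm k_1$. Iterating \eqref{oned} until the walk first leaves $(0,L/4)$, but at most
$j=\lfloor L^{3/2}\rfloor$ times, we get
$$
1=S(0)\le\Big((1-\eps/L)^j+2\,\Prob\big(\max_{i\le j}Z_i\ge L/4\big)\Big)\max_{[0,L]}S
\le Ce^{-\sqrt L/C}\max_{[0,L]}S .
$$
Hence $\max\phi\to\infty$, and by \eqref{valley} we can fix $L_1$ such that
$\max_{[1,L]}\phi>\max_{[0,1]}\phi$ for $L=L_1$.

\emph{Step 2: A thin wedge.}
Write $c=h^{-9/4}$. For $L\in[2,L_1]$ let
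$$
\cD_L=\{0<x<L,\ |y|<\eta x,\ 0<z<a(x)\},\qquad
a(x)=h\Big(1-\frac{hx}{2\pi^2}\Big),\qquad \eta=\frac{\pi^2}{16}\,\gamma h^{1/4}.
$$
Define $e$ by $\lambda_1(\cD_L)=c+\pi^2h^{-2}-e/h$. The ground state $\varphi$ solves
$$
\cL_e\varphi=S_h,\qquad\text{where}\quad \cL_e=h(-\Delta-\pi^2h^{-2})+e,\quad S_h=ch\,J*\varphi .
$$
We normalize it by $S_h(0)=1$. Since $J$ is smooth and positive, the functions $S_h$ are uniformly bounded
and uniformly Lipschitz.

For a parameter $s$ in a compact subset of $(0,\infty)$ put $\omega^2=\pi^2h^{-2}-s/h$ and
$$
W_s(x,z)=\frac1{h\omega^2}\Big(\frac{\cos\omega(z-a(x)/2)}{\cos(\omega a(x)/2)}-1\Big)
=\frac{4\sin(\pi z/a(x))}{\pi(x+s)}+O(h).
$$
This function is non-negative, vanishes at $z=0$ and $z=a(x)$, satisfies
$h(-\partial_z^2-\omega^2)W_s=1$, and has bounded first and second derivatives in $x$. Let $f$ be smooth
on the closure of the triangle $\mathbb T=\{|Y|<x<L\}$, and regard it as a function on $\cD_L$ through
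$Y=y/\eta$. Then
\begin{equation}\label{wedge}
\cL_s(fW_s)=f+O(h^{1/2}),\qquad
ch\,J*(\Ind_{\cD_L}fW_s)=\frac\gamma2\int_{\mathbb T}\frac{k(x-x')f(x',Y)}{x'+s}\,dx'dY+o(1).
\end{equation}

We have $e\le C$, because $\cL_0\ge0$ and $ch|\cD_L|\le C$. For a lower bound take $s=\eps/2$, and
$f\in C_{\rm c}^\infty(\mathbb T)$ close to $S$ in $L^2(\mathbb T)$. Since
$\gamma\int_0^Lk(x-x')w_s(x')S(x')\,dx'>S(x)$, it follows from \eqref{wedge} that the form of
$\cL_s-chJ*$ is negative on $fW_s$ for small $h$. The bottom of its spectrum is $s-e$, so $e>\eps/2$. In
particular, $\cL_e$ obeys the maximum principle.

Consider a sequence $h\to0$ along which $L$ converges, $e\to e_*$, and $S_h\to S_*(x)$ uniformly on
$\cD_L$. If $f$ is smooth and $f>S_*$ on $\overline{\mathbb T}$, then eventually $\varphi\le fW_e$. If
$f\in C_{\rm c}^\infty(\mathbb T)$, $f\le S_*$ and $\delta>0$, then eventually $\varphi\ge(f-\delta)W_e$.
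Inserting these bounds in $S_h=chJ*\varphi$ and using \eqref{wedge}, we see that $S_*$ solves
\eqref{oned} with $w_{e_*}$ in place of $w_\eps$. By the Perron-Frobenius theorem, $e_*=\eps$ and $S_*=S$.
The same two bounds now show that, uniformly in $L\in[2,L_1]$,
$$
\sup\{\varphi(x,y,z):x\in I\}\to\frac4\pi\max_I\phi\qquad\text{for }I=[0,1],\ \{1\},\ [1,L].
$$

\emph{Step 3: Conclusion.}
Fix any sufficiently small $h$. By Step 1, $\max_{x\le1}\varphi-\max_{x\ge1}\varphi$ is positive for $L=2$
and negative for $L=L_1$. By Lemma \ref{basic}(iv) it vanishes at some intermediate $L$. For this $L$,
\eqref{valley} gives $\max_{x=1}\varphi<\max\varphi$.
\end{proof}

\section{Convex potential wells}

Now we turn to \eqref{well} for the relativistic operator, i.e., for the complete Bernstein function
$\Psi(u)=\sqrt{u+m^2}-m$.

\begin{theorem}\label{T3}
Let $d\ge4$, $m>0$ and $n\ge2$. There exist a convex domain $\cK\subset\RR^d$ and $v>0$ such that
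$$
H=\sqrt{-\Delta+m^2}-m-v\Ind_\cK
$$
has a ground state $\varphi$ at a negative eigenvalue, with $n$ distinct local maximizers. Every path
joining two of them contains a point at which $\varphi$ is less than half of its value at either of them.
\end{theorem}

We say that a positive continuous function on a compact convex set \emph{oscillates $n$ times} if there are
$n$ consecutive slabs $s_{j-1}\le x_1\le s_j$ such that its maximum over each slab is strictly greater than
twice its maximum over the two bounding hyperplanes.

We denote by $I=(-\Delta)^{-1/2}$ the Riesz potential, with kernel $c_k|x|^{1-k}$ in $\RR^k$, where
$c_k=\frac12\pi^{-(k+1)/2}\Gamma(\frac{k-1}2)$. A thin well will be governed by an equation
$V\phi=I\phi$ in $\RR^{d-1}$ with convex $V$. Solutions of equations of this type tend to concentrate where
$V$ is small, see \cite{Co}. We will take $V$ close to a cone, so that $1/V$ is a Hardy potential, which
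amplifies the solution over many scales.

We first study the cross-sections. Let $N=d-2\ge2$. In $\RR^N$ we have $I(|y|^{-3/2})=\frac A4|y|^{-1/2}$
with a constant $A=A(N)\in(0,\infty)$. For $\omega>0$ and $R\ge4$ define
$$
w_\omega(y)=\frac1{\max\{\omega,A(|y|-1)\}},\qquad
T_{\omega,R}f=I(\Ind_{B_R}w_\omega f),\quad f\in C(\overline B_R).
$$
If $\omega\ge A$, then $w_\omega\le2/(A|y|)$, and therefore
\begin{equation}\label{hardy}
T_{\omega,R}\,|y|^{-1/2}\le\tfrac12|y|^{-1/2}.
\end{equation}
The spectral radius of $T_{\omega,R}$ is continuous in $(\omega,R)$, increasing in $R$, and strictly
decreasing in $\omega$. It tends to infinity as $\omega\to0$, and it is at most $\frac12$ for $\omega=A$ by
\eqref{hardy}. Hence it equals $1$ for a unique $\omega_R\in(0,A)$, and $\omega_R$ increases continuously
to a limit $\omega_\infty\le A$. For $\omega>\omega_R$ put
$$
h_{\omega,R}=(1-T_{\omega,R})^{-1}1,\qquad U(R)=h_{2A,R}(0).
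$$

\begin{lemma}\label{amp}
The function $h_{\omega,R}$ is radially non-increasing. With constants depending only on $N$, for
$R'\ge R\ge4$ and $\omega_R<\omega\le2A$ we have
$$
h_{\omega,R}(0)\asymp\frac{U(R)}{\omega-\omega_R},\qquad U(2R)\le CU(R),\qquad
U(R')\ge C^{-1}\log(R'/R)\,U(R).
$$
\end{lemma}

\begin{proof}
Write $h=h_{\omega,R}$, and let $\psi=T_{\omega_R,R}\psi$ with $\psi(0)=1$. The operators preserve the cone
of non-negative, radially non-increasing functions, so $h$ and $\psi$ belong to it. Let $f$ be either of
them. As the weights are at most $1/\omega_4$, there is $\rho=\rho(N)\in(0,1)$ such that, in the integral
equation for $f(0)$, the ball $B_\rho$ contributes at most $f(0)/2$. Since $|y-y'|\le2|y'|$ for
$|y|\le\rho\le|y'|$, it follows that $f\ge2^{-N}f(0)$ on $B_\rho$.

Multiplying $h=1+T_{\omega,R}h$ by $w_{\omega_R}\psi$ and integrating, we obtain
$$
\int_{B_R}w_{\omega_R}\psi=\int_{B_R}(w_{\omega_R}-w_\omega)\,\psi h .
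$$
The difference of the weights is non-negative, vanishes outside $B_3$, is at most $C(\omega-\omega_R)$, and
is at least $C^{-1}(\omega-\omega_R)$ on $B_1$. So the right hand side is comparable to
$(\omega-\omega_R)h(0)$. The left hand side does not depend on $\omega$, and comparison with $\omega=2A$
proves the first estimate.

Now let $h=h_{2A,R'}$. On $B_R$ we have $h=(1-T_{2A,R})^{-1}S$, where
$S=1+I(\Ind_{B_{R'}\setminus B_R}w_{2A}h)$. On the annulus $h\ge1$ and $w_{2A}\ge1/(A|y|)$, so
$S\ge C^{-1}\log(R'/R)$. This gives the third estimate. By \eqref{hardy} and the Neumann series,
$h\le2(R'/|y|)^{1/2}$. For $R'=2R$ this implies $S\le C$, and the second estimate follows.
\end{proof}

\begin{lemma}\label{model}
Let $d\ge4$ and $n\ge2$. There exist a convex domain $\Omega\subset\RR^{d-1}$, a convex Lipschitz function
$V>0$ on $\overline\Omega$, and a positive $\phi\in C(\overline\Omega)$ which oscillates $n$ times, such
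that $V\phi=I(\Ind_\Omega\phi)$ in $\Omega$.
\end{lemma}

\begin{proof}
\emph{Step 1: The cross-sections.}
Let $M\ge2$ and $\kappa\in(0,\frac14]$ be constants to be chosen, $t_j=\kappa^j$, and $t_*=t_{n+1}/4$. On
$[t_*,1]$ consider the convex function
$$
\eps(t)=\eta\Big(1-t+\sum_{j=1}^{n+1}M^j\,(1-t/t_j)_+\Big),
$$
with $\eta>0$ so small that $\eps\le At_*$. Put
$$
b(t)=\omega_\infty t+\eps(t)-\eps_R,\qquad g(t,y)=\max\{b(t),A(|y|-t)\},
$$
where the constant $\eps_R\ge0$ is determined by $\min_t\,(b(t)-t\omega_{R/t})=0$. Then $g$ is positive,
convex and Lipschitz, and $\omega_4\le b(t)/t\le2A$. As $R\to\infty$, $b(t)-t\omega_{R/t}$ tends uniformly
to $\eps(t)$. Fix $R$ so large that it lies between $\eps(t)/2$ and $2\eps(t)$ for $t\le\frac34$.

The operator $T_tf=I(\Ind_{B_R}f/g(t,\cdot))$ is conjugate by a dilation to $T_{b(t)/t,R/t}$. So its spectral
radius is at most $1$ for all $t$, equals $1$ for some $t$, and is less than $1$ for $t\le\frac34$. For
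$t\le\frac34$ let $h(t,\cdot)=(1-T_t)^{-1}1$; this is jointly continuous and at least $1$. By
Lemma \ref{amp},
$$
P(t):=\max_y\frac{h(t,y)}{g(t,y)}=\frac{h(t,0)}{b(t)}\asymp\frac{U(R/t)}{\eps(t)} .
$$
Since $\eps(t_j)\le2\eta M^{j-1}$ and $\eps(t_j/2)\ge\eta M^j/2$, the same lemma gives
$$
\frac{P(t_j)}{P(t_j/2)}\ge\frac MC,\qquad
\frac{P(t_j)}{P(t_{j-1}/2)}\ge\frac1C\log\frac1{2\kappa},\qquad 2\le j\le n+1,
$$
with $C=C(N)$. Hence $M$ and $\kappa$ can be chosen at the outset so that
\begin{equation}\label{osc}
P(t_j)>2\cdot4^N\max\{P(t_j/2),P(t_{j-1}/2)\},\qquad 2\le j\le n+1 .
\end{equation}

\emph{Step 2: A long cylinder.}
Let $\Omega=(Lt_*,L)\times B_R\subset\RR^{N+1}$. We write its points as $(Lt,y)$, and regard functions of
$(t,y)$ as functions on $\Omega$. Integrating the Riesz kernel of $\RR^{N+1}$ over the first variable gives
that of $\RR^N$. Therefore, for a fixed continuous $f\ge0$ and $L\to\infty$,
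\begin{equation}\label{slow}
I(\Ind_\Omega f)(Lt,y)\le I(\Ind_{B_R}f(t,\cdot))(y)+o(1)
\end{equation}
uniformly, with equality when $t$ ranges over a compact subset of $(t_*,1)$. Let $u>0$ be the
Perron-Frobenius solution of
\begin{equation}\label{tube}
\Lambda u=I(\Ind_\Omega u/g),\qquad c_{N+1}\int_\Omega u/g=L^N .
\end{equation}
The multiplier inequality $|\xi|^{-1}\le|\xi'|^{-1}$, where $\xi=(\xi_1,\xi')$, gives $\Lambda\le1$. Product
test functions concentrated near a $t$ at which $T_t$ has spectral radius $1$, together with \eqref{slow},
give $\Lambda\to1$. By the normalization, the region $|t'-t|\ge\sigma$ contributes at most $\sigma^{-N}$ to
the right hand side of the equation at $(Lt,y)$.

Since $T_th=h-1$, by \eqref{slow} there is $\beta<1$ such that, for large $L$,
$$
I(\Ind_{\Omega\cap\{t\le3/4\}}h/g)\le\beta\Lambda h\qquad\text{for }t\le\tfrac34 .
$$
Let $Q$ be the maximum of $(\frac34-t)^Nu/h$ over $t\le\frac34$. At a maximizer we split the integral in
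\eqref{tube} at $|t'-t|=\sigma(\frac34-t)$, and get
$$
Q\le\beta(1-\sigma)^{-N}Q+\Lambda^{-1}\sigma^{-N}.
$$
Choosing $\sigma$ small, we see that $Q$ is bounded in $L$. In particular, $u$ is bounded for
$t\le\frac12$, and this region contributes only $O(L)=o(L^N)$ to $\int_\Omega u/g$.

Fix $t\in(t_*,\frac14]$. It follows that, for each small $\sigma>0$, the contribution of $|t'-t|\ge\sigma$ to
the right hand side of \eqref{tube} lies between $1-o(1)$ and $4^N+o(1)$, at all points $(Lt'',y)$ with
$t''\to t$. Let $\overline Q$ and $\underline Q$ be the upper and lower limits of $u/h$ at $(Lt'',y)$, as
$L\to\infty$ and $t''\to t$ with $y$ arbitrary. We pass to the limit in \eqref{tube} along sequences realizing
them, use \eqref{slow}, and then let $\sigma\to0$. With $h$ evaluated at the respective limit points, this
gives
$$
\overline Q\,h\le\overline Q\,(h-1)+4^N,\qquad \underline Q\,h\ge\underline Q\,(h-1)+1 .
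$$
Thus $1\le\underline Q\le\overline Q\le4^N$, and $\phi=u/g$ satisfies
$$
(1-o(1))P(t)\le\max_y\phi(Lt,y)\le(4^N+o(1))P(t).
$$
By \eqref{osc}, for large $L$ it oscillates $n$ times, the hyperplanes being $x_1=Lt_j/2$, $1\le j\le n+1$. It
solves the required equation with $V=\Lambda g$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
By scaling we may assume that $m=1$.

\emph{Step 1: The Green function.}
From
$$
\frac1{\sqrt{1+u}-1}=\frac2u+\frac1{1+\sqrt{1+u}}
$$
we see that the Green function of $\Psi(-\Delta)$ is $G=G_1+G_2$. Here $G_1(x)=c_{d-1}|x|^{2-d}$ is twice the
Newtonian kernel, and $G_2$ is the kernel of $\int_0^\infty e^{-t}e^{-t\sqrt{1-\Delta}}dt$. The latter is
positive, radially decreasing, and bounded by the Bessel kernel of $(1-\Delta)^{-1/2}$. Writing
$x=(y,z)\in\RR^{d-1}\times\RR$, we have
\begin{equation}\label{G2}
\int|y|\,G_2(y,0)\,dy<\infty,\qquad
\int G_2(y,z)\,dy=\frac1\pi\log\frac1{|z|}+O(1)\quad\text{for }|z|\le1 .
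\end{equation}
For the second relation note that the one-dimensional Bessel kernel is $K_0(|z|)/\pi$, and that the two
multipliers differ by an integrable function on $\RR$.

\emph{Step 2: A thin well.}
Take $\Omega,V,\phi$ from Lemma \ref{model}. For large $b$ put $a=e^{-\pi b^2}$ and consider the convex domain
$$
\cK=\{(bY,z):\ Y\in\Omega,\ 0<z<a(1-V(Y)/b)\}.
$$
On $C(\overline\cK)$ define $\cG_if=(ab)^{-1}G_i*(\Ind_\cK f)$. A change of variables shows that, as
$b\to\infty$,
\begin{equation}\label{cG1}
\cG_1f(bY,z)=I\bar f(Y)+o(1),\qquad\bar f(Y)=a^{-1}\int(\Ind_\cK f)(bY,z')\,dz',
\end{equation}
uniformly on $\overline\cK$ and in $|f|\le1$. If $f\ge0$ is a fixed Lipschitz function of $Y$, then
\begin{equation}\label{cG2}
\cG_2f\le(b-V)f+O(1/b)\quad\text{on }\overline\cK,\qquad\text{with equality if }f=0\text{ on }\partial\Omega .
\end{equation}
To see this, extend $V$ and $f\ge0$ to bounded Lipschitz functions on $\RR^{d-1}$, taking the zero extension of
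$f$ in the second case. Then drop the restriction $Y'\in\Omega$ from the integral. Replacing $f(Y')$ and $V(Y')$
by $f(Y)$ and $V(Y)$ changes the convolution by at most $Cab^{-1}\int|y|G_2(y,0)\,dy$. By \eqref{G2}, what
remains is $f(Y)\big(ab^2(1-V(Y)/b)+O(a)\big)$. Division by $ab$ gives \eqref{cG2}.

Let $\varphi_0>0$, with $\max\varphi_0=1$, be the Perron-Frobenius solution of
$$
(\cG_1+\cG_2)\varphi_0=(b+e)\varphi_0 .
$$
Applying \eqref{cG1} and \eqref{cG2} to $f=1$, we get $e\le C$. Using them in the Rayleigh quotient, with $f$
vanishing on $\partial\Omega$ and close to $\phi$ in $L^2$, we get $\liminf e\ge0$. So for large $b$ we have
$(b+e-\cG_2)1\ge\frac12\min V$. Hence $b+e-\cG_2$ has a positivity preserving inverse, bounded uniformly in $b$.

Along a subsequence, $e\to e_*\ge0$ and $\bar\varphi_0\to\phi_*$ in the weak-$*$ topology of $L^\infty(\Omega)$.
By \eqref{cG1} and the compactness of $I$,
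$$
(b+e-\cG_2)\varphi_0=\cG_1\varphi_0=(e_*+V)f_*+o(1)\quad\text{uniformly},\qquad
f_*:=\frac{I(\Ind_\Omega\phi_*)}{e_*+V}.
$$
Comparison with \eqref{cG2} now gives $\varphi_0\le f+o(1)$ for every Lipschitz $f\ge f_*$. It also gives
$\varphi_0\ge f-o(1)$ for every Lipschitz $0\le f\le f_*$ vanishing on $\partial\Omega$. Therefore
$\varphi_0\le f_*+o(1)$ on $\overline\cK$, and $\varphi_0\to f_*$ uniformly for $Y$ in compact subsets of
$\Omega$. Consequently $\phi_*=f_*\not\equiv0$ and $(e_*+V)\phi_*=I(\Ind_\Omega\phi_*)$. Pairing with $\phi$
shows that $e_*=0$, so $\phi_*$ is a positive multiple of $\phi$. Thus we can fix $b$ for which $\varphi_0$
oscillates $n$ times on $\overline\cK$.

\emph{Step 3: The bound state.}
For $E>0$ let $G^E$ be the kernel of $(\Psi(-\Delta)+E)^{-1}$. It is positive and radially decreasing, and it
increases to $G$ as $E\downarrow0$. Hence the operators $f\mapsto G^E*(\Ind_\cK f)$ converge in norm on
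$C(\overline\cK)$, and for small $E$ their positive eigenfunction $\varphi$ also oscillates $n$ times. Let $1/v$
be its eigenvalue. As in the Birman-Schwinger principle, extend $\varphi$ to $\RR^d$ by
$$
\varphi=v\,G^E*(\Ind_\cK\varphi).
$$
This is a positive, continuous $L^2$-solution of $H\varphi=-E\varphi$, and so it is the ground state.

The maximizers of $\varphi|_{\overline\cK}$ in the $n$ slabs have the asserted properties relative to
$\overline\cK$. Let $\Pi$ be the nearest point projection onto $\overline\cK$. It is continuous, and
$|\Pi x-x'|\le|x-x'|$ for all $x'\in\cK$, whence $\varphi\le\varphi\circ\Pi$. So these points have the same
properties relative to $\RR^d$.
\end{proof}

\begin{remark}[Complete Bernstein functions]
The function $\varphi\Ind_\cK$ is also the Dirichlet ground state in $\cK$ for the bounded complete Bernstein
function $\Psi/(E+\Psi)=1-E/(E+\Psi)$. Thus arbitrarily many local maxima occur in \eqref{dir} also within the
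class for which superharmonicity is proved in \cite{DFGP}.
\end{remark}

\begin{remark}[Cases not covered]\label{open}
Each of our constructions uses that the operator behaves differently on two length scales. The fractional
Laplacian is scale invariant, and we do not know whether its ground state has a unique maximizer in every convex
domain. We also leave open the planar Dirichlet problem, and relativistic wells in dimension $d\le3$.
\end{remark}

\end{document}
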